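# Searches for new physics using a pair of Z-scores with near-optimal discovery reach

Claude

*Autonomous unpublished manuscript*

## Abstract

**This paper presents a statistical anomaly-detection method for collision events whose worst-case discovery reach is optimal up to logarithmic factors, for any Standard Model (SM) distribution and any correlations between the input variables. In two solvable models the exact exponent of this reach is derived. It is strictly better than that of a cut on any fixed outlier score, including Stouffer's Z-score and autoencoders.**

## 1 Introduction

A search at the Large Hadron Collider (LHC) that targets one model beyond the Standard Model (BSM) can use the optimal selection for that model. A model-independent search must cover many signals at once, and so needs a stronger signal for a discovery. This paper determines how much stronger, and gives a method that nearly attains the limit.

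The starting point is the proposal of Chekanov [1]. Events are mapped to the rapidity-mass matrix (RMM) [2], the $Z$-scores of its cells are summed, and invariant masses are examined in the events with extreme sums. Correlations between cells are neglected, and the sensitivity is illustrated with one simulated signal. Later work replaced the sum by an autoencoder [3], which ATLAS applied to data [4]. In a large benchmark of such scores, none retained every signal at the tightest cut [5]. Weakly supervised methods learn from the data being searched [6], and the calibration of anomaly searches is studied in [7, 8]. To my knowledge, none of these methods has a power guarantee with a matching lower bound.

The search considered here has four steps: (1) Choose a mass window, its sidebands, and a vector $x$ of $d$ RMM cells other than that mass; (2) Choose a family $\mathcal A$ of regions of $x$ in which an excess could appear; (3) Calculate one event weight that covers all these regions; (4) Compare the window with the sidebands using two $Z$-scores.

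Let $\mu(A)=b_A>0$ be the expected number of SM events of the window in the region $A$, and let $B$ be their expected total. The window and the sidebands are independent Poisson processes with intensities $(1+h)\mu$ and $\mu$. Using the same $\mu$ in both plays the role of the no-bias assumption of [1]. A signal is any non-negative superposition of excesses,

$$h(x)=\int \mathbf 1_A(x)\,d\nu(A),\qquad \int h\,d\mu<\infty ,$$

where $\nu$ is an unknown $\sigma$-finite measure on $\mathcal A$. The number of regions involved is unrestricted. The strength of the signal is

$$D(h)=\int \min(h,h^2)\,d\mu .$$

For a weak signal, $D$ is the sum of $s^2/b$ over fine bins. For a background-free signal it is the number of events.

The quantity $H=\int(\sqrt{1+h}-1)^2d\mu$ lies between $D/6$ and $D$. The Hellinger affinity of the data distributions with and without the signal is $e^{-H/2}$. Hence a search that knows $h$ can make its two error probabilities sum to at most $e^{-D/12}$, while any test with false-alarm probability $\alpha$ has power at most $\alpha+\sqrt D$. A dedicated search therefore needs $D$ of order one, and the value of $D$ needed for an unknown $h$ is the price of model independence.

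Put $m_A=\min(b_A,\sqrt{b_A})$. A weight $w(x)\ge0$ is called *admissible* if

$$\int_A w\,d\mu\ \ge\ m_A\quad\text{for all }A\in\mathcal A. \tag{1}$$

Let $\|w\|$ be the larger of $\sup w$ and $(\int w^2d\mu)^{1/2}$, and let $K$ be the smallest norm of an admissible weight. This is a convex problem, and $w=1$ is always admissible.

Label the window events by $\epsilon_i=+1$ and the sideband events by $\epsilon_i=-1$. For a function $g\ge0$ define

$$Z(g)=\frac{\sum_i\epsilon_i\,g(x_i)}{\sqrt{\sum_i g(x_i)^2}},$$

with $0/0=0$. The method uses two measures of deviation:

- The weighted score $Z_W=Z(w)$, with $w$ admissible. It responds to many weak excesses.

- The scan score $Z_M=\max_{A\in\mathcal A_0}Z(\mathbf 1_A)$. Here $\mathcal A_0$ consists of $M$ regions such that each $A\in\mathcal A$ has some $A'\in\mathcal A_0$ with $\mu(A\triangle A')\le1$. It responds to one strong excess.

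A discovery is claimed if $Z_W>z_1=\sqrt{2\ln(2/\alpha)}$ or $Z_M>z_2=\sqrt{2\ln(2M/\alpha)}$.

**Theorem 1.** *Let $\mu$ and $\mathcal A$ be arbitrary, and let $\alpha\le0.01$.*

*(a) The false-alarm probability is at most $\alpha$. This remains true for any fixed $w\ge0$, and whenever the SM intensity in the window nowhere exceeds that in the sidebands.*

*(b) Every signal with $D>C\,z_1^2z_2\,\|w\|$ is discovered with probability at least $0.9$, where $C$ is an absolute constant.*

*(c) For every test with false-alarm probability at most $\alpha$, even one that knows $\mu$ exactly, some signal with $D\ge10^{-4}K$ is discovered with probability below $1/2$.*

For fixed $\alpha$, the optimal threshold thus lies between constant multiples of $K$ and $K\sqrt{\ln(2M)}$. For a family of Vapnik–Chervonenkis (VC) dimension $k$ and $B\ge1$, Haussler's bound [9] allows $M\le e(k+1)(2eB)^k$.

The weight is a Poisson version of the maximin contrast of Abelson and Tukey [10, 11]. Sum and scan tests for an excess in one unknown region are analysed in [12]. For Gaussian means in a convex cone, Ref. [13] characterises the likelihood-ratio test and proves its optimality for particular cones. The general lower bound of [14] is shown there to be tight under regularity conditions. The new point in Theorem 1 is that the two scores together are nearly optimal for *every* background and *every* family of regions.

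The gain can be illustrated with two models in which $K$ can be calculated. Write $P=\mu/B$.

- **Correlated Gaussian cells.** $P$ is Gaussian with any nonsingular covariance, and $\mathcal A$ is the family of half-spaces. The signals include all those obtained by adding an independent random displacement to an SM event, since an exponential of a linear function is a superposition of half-space indicators. Let $R$ be half the squared Mahalanobis distance, and let $n=d/2$.

- **Independent cells.** The cells have arbitrary continuous distributions with upper-tail probabilities $u_j$. The regions are $\{u_j\le a_j\text{ for all }j\}$, with $0<a_j\le1$. The signals include all mixtures of processes whose likelihood ratios are products of non-decreasing functions of single cells. Let $R=-\sum_j\ln u_j$ and $n=d$.

In both models $R$ has the Gamma distribution of shape $n$. Since $L=\ln B$ is only about 14 for a million events, even ten cells make $n$ comparable to $L$. I therefore take $B\to\infty$ with $n/L\to\delta\in(0,\infty)$ and $\alpha$ fixed. Define

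$$\varphi(\theta)=\ln\frac{(1+\theta)^2}{4\theta},\qquad
\rho=\min_{0<\theta\le1}\frac{\theta+\delta\varphi(\theta)}{2},\qquad
\rho_0=\min_{0<\theta\le1}\frac{\theta+\delta\varphi(\theta)}{1+\theta}.$$

**Theorem 2.** *In both models $K=B^{\rho+o(1)}$. For every $\varepsilon>0$ and large $B$, the two scores discover all signals with $D\ge B^{\rho+\varepsilon}$ with probability at least $0.9$. No test does so for all signals with $D\ge B^{\rho-\varepsilon}$. The weight can be taken as*

$$w\propto\min\left\{e^{(1-\theta)R/2},\ \sqrt{B\theta^{-n}}\right\},\qquad
\theta=\frac{\sqrt{\delta^2+6\delta+1}-1-\delta}{2}. \tag{2}$$

**Theorem 3.** *In either model, take any outlier score chosen without using the window events, and let $S$ range over the nested regions defined by cuts on it. For every $0<\beta<\rho_0$ there is a signal with $D=B^{\beta+o(1)}$ whose expected significance vanishes for all cuts:*

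$$\sup_S\ \frac{\int_Sh\,d\mu}{\sqrt{\mu(S)}}\to0 .$$

*Moreover, $\rho<\rho_0<1/2$, and $\rho_0/\rho\to2$ as $\delta\to0$.*

The two scores of [1] do worse still. In the Gaussian model both are linear in the cells. For $d\ge3$, choose a half-space $A$ whose defining variable is uncorrelated with both, and take $h=\mathbf 1_A$, so that $D=b_A$. The signal then has exactly the SM distribution of these scores and changes only the total rate. Any analysis based on these scores alone misses it when $b_A\ll\sqrt B$.

Table 1 compares the three exponents.

| $\delta$ | Scores of [1], at least | Cut on any fixed score, at least $\rho_0$ | This method and the optimum, $\rho$ |
|---|---|---|---|
| 0.10 | 0.5 | 0.192 | 0.105 |
| 0.25 | 0.5 | 0.288 | 0.172 |
| 0.50 | 0.5 | 0.357 | 0.235 |
| 1.00 | 0.5 | 0.411 | 0.301 |

*Table 1: Power of $B$ in the signal strength $D$ needed to guarantee a discovery, evaluated from the formulas above. Smaller is better. The scores of [1] are evaluated in the Gaussian model.*

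Note that the false-alarm guarantee needs no Monte Carlo simulation. It also tolerates correlations between $x$ and the mass. If the SM spectrum is convex in mass at each $x$, two adjacent sidebands of half the window width satisfy the condition in Theorem 1(a). To account for the look-elsewhere effect, $\alpha$ is divided by the number of windows and masses examined, which raises the threshold only logarithmically.

The power guarantees do assume that the weight and the scan regions are built from the correct SM distribution. In the two models this requires only the mean and covariance, or the one-cell distributions. Real RMM cells follow neither model exactly, and for them $K$ must be obtained from (1). The scan can be computationally expensive, and the constants are not optimised. The exponents are asymptotic, and no numerical study is reported here.

Ref. [1] expected machine learning to outperform statistical scores. For the worst case over the signals considered here, the results above limit that expectation. In the two models, a cut on an autoencoder trained on SM events loses a power of $B$ relative to the pair $(Z_W,Z_M)$. For any background, a method trained on the window events can gain at most logarithmic factors.

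*Proof of Theorem 1(a).* Given the pooled positions $x_i$, the labels are independent with non-positive means. Hoeffding's inequality [15] gives $\Pr(Z(g)>z)\le e^{-z^2/2}$ for each fixed $g\ge0$. A union bound over $w$ and the $M$ regions completes the proof. ∎

*Proof of Theorem 1(b).* Let $0\le g\le1$, $s=\int gh\,d\mu$ and $b=\int g^2d\mu$. The numerator of $Z(g)$ has mean $s$ and variance

$$\sigma^2=\int g^2(2+h)\,d\mu\le2b+s .$$

The squared denominator has mean $\sigma^2$. By the Chebyshev and Markov inequalities, with probability at least $0.9$ the numerator is at least $s-\sqrt{20}\,\sigma$ and the denominator is at most $\sqrt{20}\,\sigma$.

Put $y=\sqrt{20}\,(1+z)$. If $s>y\sqrt{2b}+y^2$, then $s>y\sigma$, so $Z(g)>z$ with probability at least $0.9$.

Now suppose that the power is below $0.9$, and let $y_1,y_2$ correspond to $z_1,z_2$. Taking $g=w/\|w\|$ and $g=\mathbf 1_{A'}$ gives

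$$\int wh\,d\mu\le2y_1^2\|w\|,\qquad
\int_{A'}h\,d\mu\le y_2\sqrt{2b_{A'}}+y_2^2\quad(A'\in\mathcal A_0).$$

It follows that every $A\in\mathcal A$ satisfies

$$\int_A\min(h,1)\,d\mu\le4y_2m_A .$$

Indeed, if $b_A\le y_2^2$, the integral is at most $b_A\le y_2m_A$. Otherwise, replacing $A$ by its approximation $A'$ bounds it by $1+y_2\sqrt{2(b_A+1)}+y_2^2\le4y_2\sqrt{b_A}$.

Since $D=\int h\min(h,1)\,d\mu$, admissibility now gives

$$D=\int d\nu(A)\int_A\min(h,1)\,d\mu
\le4y_2\int m_A\,d\nu
\le4y_2\int wh\,d\mu
\le8y_1^2y_2\|w\| .$$

As $y_k\le2\sqrt{20}\,z_k$, this proves the claim. ∎

*Proof of Theorem 1(c).* If $K<1000$, scale any signal to $D=0.1$. Its power is at most $\alpha+\sqrt{0.1}<1/2$. Assume from now on that $K\ge1000$. With $\mu$ known, the sidebands carry no information about $h$.

**Step 1: duality.** The set $W=\{w\ge0:\|w\|\le K/2\}$ is convex and weakly compact in $L^2(\mu)$, and it contains no admissible weight. By compactness, finitely many of the constraints (1), for regions $A_j$, are already incompatible with $W$. Write $b_j$ and $m_j$ for $b_{A_j}$ and $m_{A_j}$. A separating hyperplane gives probabilities $\pi_j$ such that

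$$\sum_j\frac{\pi_j}{m_j}\int_{A_j}w\,d\mu<1\quad\text{for all }w\in W.$$

Put $f=(K/2)\sum_j\pi_j\mathbf 1_{A_j}/m_j$. Then $\int fg\,d\mu<1$ whenever $g\ge0$ and $\|g\|\le1$. The choice $g=\min(f,1)/\max(1,\sqrt{D(f)})$ shows that $D(f)<1$. With $\Omega=\{f\le1\}$, this reads

$$\int_\Omega f^2d\mu+\int_{\Omega^c}f\,d\mu<1. \tag{3}$$

**Step 2: a list of weakly overlapping excesses.** Let $\psi_j=(m_j/b_j)\mathbf 1_{A_j}\le1$ and $\omega_j=\int\psi_j^2d\mu=\min(1,b_j)$. Independently for each $j$, take a Poisson number of copies of $\psi_j$ with mean $K^2\pi_j/(2\omega_j)$. Index all copies by $i$, and define

$$F=\sum_i\psi_i,\qquad \Gamma_{ik}=\int_\Omega\psi_i\psi_k\,d\mu,\qquad r_i=\sum_k\Gamma_{ik}.$$

Then $\mathbb EF=Kf$, and $\sum_i\omega_i$ has mean $K^2/2$ and variance at most $K^2/2$. The Poisson variance formula and (3) give

$$\mathbb E\Big[\sum_ir_i+K\int_{\Omega^c}F\,d\mu\Big]\le K^2D(f)+\frac{K^2}2\le\frac32K^2 .$$

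By the Markov and Chebyshev inequalities, some realisation has the bracket at most $3K^2$ and $\sum_i\omega_i\ge K^2/4$. Fix it, and delete the copies with $r_i>24$, of which there are at most $K^2/8$. The remaining list satisfies

$$r_i\le24,\qquad \sum_ir_i\le3K^2,\qquad \int_{\Omega^c}F\,d\mu\le3K,\qquad \sum_i\omega_i\ge K^2/8 .$$

**Step 3: a random signal.** Let $h=\kappa\sum_i\eta_i\psi_i$, where $\kappa^2=1/24$ and the $\eta_i$ are independent Bernoulli variables with mean $q=1/(10K)$.

When $\eta_i=1$ we have $\min(h,1)\ge\kappa\psi_i$, so $D(h)\ge\kappa^2\sum_i\eta_i\omega_i$. The last sum has mean at least $K/80$ and variance at most its mean. Hence $D(h)\ge K/3840$ with probability at least $1-320/K\ge0.68$.

The expected number of signal events outside $\Omega$ is at most $3K\kappa q<0.07$. Removing them changes the average power by less than $0.07$.

For the remaining signal I use the standard second-moment method [16]. Let $\Lambda$ be the likelihood ratio averaged over $\eta$, and let $\eta'$ be an independent copy of $\eta$. For Poisson processes,

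$$\mathbb E_{\rm SM}\Lambda^2=\mathbb E\exp\Big(\int_\Omega hh'\,d\mu\Big)
=\mathbb E\exp\Big(\kappa^2\sum_{i,k}\eta_i\Gamma_{ik}\eta'_k\Big).$$

Average first over $\eta$ and then over $\eta'$. Using $\kappa^2r_i\le1$ and $e^t-1\le2t$ on $[0,1]$, we obtain

$$\mathbb E_{\rm SM}\Lambda^2
\le\mathbb E\exp\Big(2q\kappa^2\sum_kr_k\eta_k'\Big)
\le\exp\Big(4q^2\kappa^2\sum_kr_k\Big)\le e^{0.005}.$$

By Cauchy–Schwarz, the average power is below $\sqrt{\alpha e^{0.005}}+0.07<0.18$. If every signal with $D\ge K/3840$ had power at least $1/2$, the average would be at least $0.34$, a contradiction. ∎

*A lemma for the two models.* Fix $\theta\in(0,1)$ and put

$$\gamma=\frac{1+\theta}2,\qquad v=\gamma^ne^{(1-\gamma)R},\qquad v_A=\int_Av\,dP,\qquad t_A=-\ln P(A).$$

The Gamma law of $R$ gives $\int v\,dP=1$ and $\int v^2dP=e^{n\varphi(\theta)}$. The following statements hold as $n\to\infty$.

(i) $v_A=P(A)^\gamma e^{o(n)}$, uniformly over regions with $t_A=O(n)$.

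(ii) $v=\int\mathbf 1_A\,d\nu_\theta(A)$ for a measure $\nu_\theta$ on $\mathcal A$.

(iii) Under the probability measure $dQ=e^{-n\varphi}v_A\,d\nu_\theta$, the ratio $t_A/n$ converges in probability to

$$\lambda(\theta)=-\varphi'(\theta)=\frac{1-\gamma}{\gamma\theta}.$$

*Proof.* For independent cells, $v=\prod_j\gamma u_j^{\gamma-1}$, so $v_A=P(A)^\gamma$ exactly. Statement (ii) holds with the product measure whose factor in each $a_j$ is an atom of mass $\gamma$ at $1$ plus the density $\gamma(1-\gamma)a^{\gamma-2}$ on $(0,1)$. Under $Q$ the variables $-\ln a_j$ are independent and identically distributed, with mean

$$\frac{\theta}{\gamma^2}\,\gamma(1-\gamma)\int_0^1a^{\theta-1}(-\ln a)\,da=\lambda .$$

The law of large numbers gives (iii).

For Gaussian cells, change coordinates so that $P=N(0,I)$. Then $vP=N(0,I/\gamma)$. A half-space at signed distance $\tau$ has $P(A)=\bar\Phi(\tau)$ and $v_A=\bar\Phi(\sqrt\gamma\,\tau)$, where $\bar\Phi$ is the normal tail. Statement (i) follows from $\ln\bar\Phi(\tau)=-\tau_+^2/2+O(\ln(2+\tau_+))$.

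For $\xi\sim N(0,(1-\gamma)I)$,

$$v(x)=\gamma^n\,\mathbb E_\xi e^{\xi\cdot x}=\gamma^n\,\mathbb E_\xi\int\mathbf 1\{\xi\cdot x>s\}\,e^s\,ds ,$$

which proves (ii). Multiplying this representation by $v\,dP$ shows how to sample from $Q$. Draw $x\sim N(0,I/\theta)$, then $\xi\sim N((1-\gamma)x,(1-\gamma)I)$, and let $\xi\cdot x-s$ be a unit exponential variable. By the law of large numbers,

$$\frac sd\to\frac{1-\gamma}\theta,\qquad \frac{|\xi|^2}d\to\frac{(1-\gamma)\gamma}{\theta}.$$

So $\tau=s/|\xi|$ is positive with probability tending to one, and $\tau^2/d\to\lambda$. This gives $t_A/n\to\lambda$. ∎

*Proof of Theorem 2.* The value of $\theta$ in (2) solves $\delta\lambda(\theta)=1$ and minimises $\theta+\delta\varphi(\theta)$. Put $V=B^\theta e^{n\varphi}=B^{2\rho+o(1)}$.

**Lower bound on $K$.** By (iii), $t_A=L+o(L)$ with $Q$-probability tending to one. For these regions $m_A=B^{o(1)}$, and $v_A=B^{-\gamma+o(1)}$ by (i). Every admissible $w$ therefore satisfies

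$$\|w\|\sqrt{Be^{n\varphi}}\ \ge\ \int wv\,d\mu\ \ge\ \int m_A\,d\nu_\theta
=e^{n\varphi}\,\mathbb E_Q\frac{m_A}{v_A}\ \ge\ e^{n\varphi}B^{\gamma-o(1)} .$$

Thus $K\ge\sqrt V\,B^{-o(1)}$.

**Upper bound on $K$.** Let $w_0=B^{\gamma-1}\min(v,\sqrt{Be^{n\varphi}})$. This is proportional to the weight (2), and $\|w_0\|\le\sqrt V$. The cap is inactive when

$$(1-\theta)R\le L+n\ln(1/\theta). \tag{4}$$

Consider first $b_A\ge1$, that is, $t_A\le L$. Under the law $vP$ conditioned on $A$, we have $R\le L+n/\gamma+o(L)$ with probability tending to one, uniformly in $A$:

- For independent cells, $R$ equals $t_A$ plus $1/\gamma$ times a Gamma variable of shape $n$.
- For Gaussian cells, $\tau\le\sqrt{2L}$. The coordinate normal to the boundary contributes at most $L+o(L)$, and the others contribute $n/\gamma+o(L)$.

Since $\theta L=n(1-\theta)/(1+\theta)+o(L)$,

$$(1-\theta)\Big(L+\frac n\gamma\Big)=L+n\,\frac{1-\theta}{1+\theta}+o(L).$$

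As $(1-\theta)/(1+\theta)<\ln(1/\theta)$, condition (4) holds with conditional probability tending to one. By (i), for large $B$,

$$\int_Aw_0\,d\mu\ \ge\ \tfrac12B^\gamma v_A=b_A^\gamma B^{-o(1)}\ \ge\ m_AB^{-o(1)} .$$

Now let $b_A<1$. In both models, the law of $R$ under $P$ conditioned on $A$ is stochastically larger than for a region with $b_A=1$. Since $w_0$ is non-decreasing in $R$, its mean over $A$ is at least $B^{-o(1)}$. Hence $\int_Aw_0\,d\mu\ge m_AB^{-o(1)}$ here too.

A multiple $B^{o(1)}w_0$ is therefore admissible, which proves $K=B^{\rho+o(1)}$. Both families have VC dimension at most $d+1$, so $z_2=O(L)$. The remaining claims follow from Theorem 1, because $Z(w)$ does not depend on the normalisation of $w$. ∎

*Proof of Theorem 3.* The minimum defining $\rho_0$ is attained at some $\theta_0<1$, because the function minimised equals $1/2$ at $\theta=1$ and has positive derivative there. This gives $\rho_0<1/2$ and

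$$\rho<\frac{2\rho}{1+\theta_0}\le\rho_0\le2\rho .$$

As $\delta\to0$ we have $\rho_0\to0$, hence $\theta_0\to0$ and $\rho_0/\rho\to2$.

Given $\beta$, choose $\theta\in(0,1)$ with $\delta\lambda(\theta)=1-\beta$. The next step is Schur's test with test function $v$. For any set $S$, Cauchy–Schwarz gives $P(S\cap A)^2\le v_A\int_{S\cap A}v^{-1}dP$. Divide by $v_A$, integrate over $\nu_\theta$, and use (ii):

$$\mathbb E_Q\,\frac{P(S\cap A)^2}{v_A^2}\le e^{-n\varphi}P(S). \tag{5}$$

Split the cuts with $\mu(S)\ge1/B$ into $O(L)$ groups, within each of which $\mu(S)$ varies by at most a factor of two. The cuts are nested, so the union of a group has at most twice the measure of any of its members. Applying (5) to these unions and summing gives

$$\mathbb E_Q\,\sup_S\frac{P(S\cap A)^2}{P(S)\,v_A^2}\le O(L)\,e^{-n\varphi},$$

where the supremum is over these cuts.

By Markov's inequality, (i) and (iii), there is a region $A$ with $b_A=B^{\beta+o(1)}$ and

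$$\sup_S\frac{\mu(S\cap A)^2}{\mu(S)}\le B^{\,1-2\gamma(1-\beta)-\delta\varphi(\theta)+o(1)}
=B^{\,(1+\theta)\beta-\theta-\delta\varphi(\theta)+o(1)} .$$

The exponent is negative because $\beta<\rho_0$. For cuts with $\mu(S)<1/B$, the same ratio is at most $1/B$. The signal $h=\mathbf 1_A$ has $D=b_A$, which completes the proof. ∎
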